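\documentclass[a4paper,10pt]{article}
\title{Generalized Silver and Miller measurability\\ from one generic word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cohen}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\miller}{\mathbb{M}}
\newcommand{\fullmiller}{\mathbb{M}_{\mathsf{full}}}
\newcommand{\statsilver}{\mathbb{V}^{\mathsf{stat}}}
\newcommand{\levy}{\mathsf{Coll}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\conc}{{}^{\smallfrown}}
\newcommand{\restric}{{\upharpoonright}}
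\newcommand{\force}{\Vdash}
\newcommand{\On}{\mathrm{On}}
\newcommand{\level}{\mathrm{Lev}}
\newcommand{\splitting}{\mathrm{Split}}
\newcommand{\successor}{\mathrm{Succ}}
\newcommand{\blank}{{*}}

\begin{document}

\maketitle

\begin{abstract}
We give one short proof of Laguzzi's two results on the stationary-Silver and full-Miller measurability of all $\On^\kappa$-definable sets of $\kappa$-reals. Both kinds of trees are read off a Cohen generic word with blanks, and a single dense embedding replaces the analysis of quotient forcings. The proof also shows that neither result needs an inaccessible cardinal.
\end{abstract}

\section{Introduction and basic definitions}

Let $\kappa$ be an uncountable regular cardinal with $\kappa^{<\kappa}=\kappa$. A basic problem about the \emph{$\kappa$-reals}, the points of $2^\kappa$ and $\kappa^\kappa$, is to determine which regularity properties can hold for all definable sets. This note concerns the two properties treated by Laguzzi in \cite{Lag15}.

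\textsf{Basic Notation.} We write $|t|$ for the length of a sequence $t$. By a \emph{tree} we mean a non-empty $T\subseteq\kappa^{<\kappa}$ without terminal nodes, closed under initial segments and under unions of chains of length $<\kappa$.\footnote{Closure under unions is the usual convention \cite{FKK16,LMS16}, and it is tacit in \cite{Lag15}, where Silver trees are identified with partial functions. Without it, Miller and full-Miller measurability would be vacuous: the nodes with finitely many splitting predecessors would form a subtree of the same kind with no branch of length $\kappa$.}
Its set of branches of length $\kappa$ is $[T]$. Put $\successor(t,T):=\{\xi: t\conc\xi\in T\}$, let $\splitting(T)$ consist of the nodes with at least two successors, and put $\level(T):=\{|t|:t\in\splitting(T)\}$. We consider the following trees:
\begin{itemize}
\item $T\subseteq 2^{<\kappa}$ is \emph{stationary Silver} ($T\in\statsilver$) iff $\successor(t,T)$ depends only on $|t|$, for $t\in T$, and $\level(T)$ is stationary;
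\item $T$ is \emph{Miller} ($T\in\miller$) iff each node extends to a node with $\kappa$ many successors;
\item $T$ is \emph{full Miller} ($T\in\fullmiller$) iff it is Miller and $\successor(t,T)=\kappa$ for all $t\in\splitting(T)$.
\end{itemize}

\begin{definition}
Let $\PP$ be one of these families. A set $X$ is \emph{$\PP$-measurable} iff every $T\in\PP$ has a subtree $T'\in\PP$ with $[T']\subseteq X$ or $[T']\cap X=\emptyset$. It is \emph{$\On^\kappa$-definable} iff it is definable from a $\kappa$-sequence of ordinals.
\end{definition}

Let $\cohen_{\kappa^+}$ be the ${<}\kappa$-support iteration of $\kappa$-Cohen forcing of length $\kappa^+$. The main results of \cite{Lag15} say that every $\On^\kappa$-definable set is
\begin{itemize}
\item[($\star$)] $\statsilver$-measurable after forcing with $\cohen_{\kappa^+}$, if $\kappa$ is inaccessible;
\item[($\star\star$)] $\fullmiller$-measurable after forcing with $\levy(\kappa,{<}\lambda)$, if $\lambda>\kappa$ is inaccessible.
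\end{itemize}
We prove the following statement, which contains both and allows $\kappa$ to be a successor.

\begin{theorem}\label{main}
Let $\QQ$ be either $\cohen_{\kappa^+}$, or $\levy(\kappa,{<}\lambda)$ with $\lambda>\kappa$ inaccessible, and let $G$ be $\QQ$-generic over $N$. In $N[G]$, all $\On^\kappa$-definable subsets of $2^\kappa$ are $\statsilver$-measurable, and all $\On^\kappa$-definable subsets of $\kappa^\kappa$ are $\fullmiller$-measurable.
\end{theorem}

The obstacle to repeating Solovay's argument \cite{So70} is that $N[G]$ need not be a $\QQ$-extension of $N[x]$, even when $x$ is Cohen over $N$. Schlicht \cite{Sc17} overcame this by adding trees all of whose branches have well-behaved quotient forcings. He obtained the perfect set property and the determinacy of long Banach--Mazur games for definable sets, and the method was developed further by Schlicht and Szir\'aki \cite{SS23}. Laguzzi adapts it to two forcings, one adding a Silver tree and the other a full Miller tree. For each he proves that all branches are Cohen, transfers this to further extensions by absoluteness, and computes the quotient by a branch. The first of these steps uses the inaccessibility of $\kappa$ in the Silver case, and the Miller forcing collapses $2^\kappa$. For $\mathbf{\Sigma}^1_1$ sets, L\"ucke, Motto Ros and Schlicht \cite{LMS16} obtain Sacks or Miller measurability, depending on $\kappa$, without a collapse.

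Our proof omits all three steps. We add a generic word $f$ of length $\kappa$ whose letters are ordinals below $\kappa$ and blanks, and show that every name for a way of filling in the blanks is, up to a dense embedding, the same canonical name. All the fillings then satisfy the same formulas, and $f$ can be used to prune any given tree, Silver or Miller.

Several ingredients are borrowed. Over the alphabet $2$, words with blanks are a familiar presentation of Silver trees \cite{FKK16}, and a generic one amounts to Laguzzi's generic Silver tree. The conditions that we call exact, and their density, come from Schlicht's method as used in \cite[Section 4]{Lag15}. The embedding is a labelled version of the textbook proof that the collapsing forcing is unique, and the use of homogeneity is Solovay's.

The plan is as follows: section \ref{words} contains the forcing argument; sections \ref{silver} and \ref{miller} check that the pruned trees are stationary Silver and full Miller, respectively; section \ref{questions} returns to the questions asked in \cite{Lag15}.

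\section{Generic words with blanks}\label{words}

Each set $A^{<\kappa}$ is regarded as a forcing under end-extension, and its generic filters are identified with elements of $A^\kappa$. Fix $\QQ$ as in Theorem \ref{main}. In the Cohen case put $\lambda:=\kappa^+$, and replace the iteration by the equivalent ${<}\kappa$-support product. Call a cardinal $\mu$ \emph{small} iff $\kappa\leq\mu=\mu^{<\kappa}<\lambda$; in the Cohen case this means $\mu=\kappa$. We use only the following standard properties of $\QQ$.

\begin{fact}\label{standard}
$\QQ$ is weakly homogeneous and closed under unions of decreasing sequences of length $<\kappa$. Moreover:
\begin{itemize}
\item[(a)] $\mu^{<\kappa}\times\QQ$ is forcing equivalent to $\QQ$ for every small $\mu$.
\item[(b)] If $G$ is $\QQ$-generic over $N$ and $v\in\On^\kappa\cap N[G]$, then there are a small $\mu$ and a $\mu^{<\kappa}\times\QQ$-generic pair $(h,H)$ over $N$ such that $v\in N[h]$ and $N[G]=N[h][H]$.
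\end{itemize}
\end{fact}

Indeed, by the $\lambda$-cc, $v$ is added by boundedly many coordinates. In the Cohen case, (a) and (b) follow by regrouping coordinates. In the Levy case one also uses that $\levy(\kappa,[\alpha,\mu])$ is equivalent to $\mu^{<\kappa}$ for every small $\mu\geq\alpha$ (see \cite[Section 14]{Cu10}).

None of our forcings adds sequences of length $<\kappa$, so they are computed in the same way in all the models below. Forcing with $\mu^{<\kappa}$, for small $\mu$, preserves the hypotheses on $\kappa$ and $\lambda$, so Fact \ref{standard} also holds over such an extension.

\textsf{Notation.} Let $\blank$ be a new symbol, the \emph{blank}, and let $\FF:=(\kappa\cup\{\blank\})^{<\kappa}$. For $f\in(\kappa\cup\{\blank\})^\kappa$, the set of \emph{fillings} of $f$ is
\[
[f]:=\{x\in\kappa^\kappa: x(\alpha)=f(\alpha)\text{ whenever } f(\alpha)\neq\blank\}.
\]
Let $W:=\kappa^{<\kappa}\setminus\{\emptyset\}$ be the set of non-empty words without blanks. If $w$ is a sequence of at most $\kappa$ such words, $\cat(w)$ denotes their concatenation. Both $\FF$ and $W^{<\kappa}$ are isomorphic to the Cohen forcing $\kappa^{<\kappa}$.

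The key lemma says that a filling of a generic word is a generic concatenation.

\begin{lemma}\label{key}
Let $\mu$ be small, let $(f,h)$ be $\FF\times\mu^{<\kappa}$-generic over $N$, and let $x\in[f]\cap N[f][h]$. Then there is a $W^{<\kappa}\times\mu^{<\kappa}$-generic pair $(w,h')$ over $N$ such that
\[
N[f][h]=N[w][h']\quad\text{and}\quad x=\cat(w).
\]
\end{lemma}

\begin{proof}
Let $\RR:=\FF\times\mu^{<\kappa}$, so $|\RR|=\mu$. Fix an $\RR$-name $\dot x$ for $x$ with $\force\dot x\in[\dot f]$, and work in $N$. Call $r=(p,q)\in\RR$ \emph{exact} iff it decides $\dot x\restric|p|$, and write $x_r$ for the decided value. Then:
\begin{itemize}
\item[(i)] The coordinatewise union of a decreasing sequence of fewer than $\kappa$ exact conditions is exact.
\item[(ii)] The exact conditions are dense. Given $(p_0,q_0)$, choose $(p_{n+1},q_{n+1})\leq(p_n,q_n)$ deciding $\dot x\restric|p_n|$ for each $n<\omega$, and take the union.
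\item[(iii)] If $r=(p,q)$ is exact, $u\in W$ and $j<\mu$, then $(p\conc u,q\conc j)$ is exact with value $x_r\conc u$. This is because $u$ has no blanks and $\force\dot x\in[\dot f]$.
\end{itemize}

Let $\langle u_j:j<\mu\rangle$ list $W$ with each word repeated $\mu$ times. Given an exact $r=(p,q)$, the conditions $(p\conc u_j,q\conc j)$, $j<\mu$, form an antichain. By (ii) and (iii), it extends to a maximal antichain $A_r$ below $r$ consisting of exact conditions that properly extend both $p$ and $q$. Every member of $A_r$ has value $x_r\conc u$ for a unique $u\in W$. Each $u$ occurs precisely $\mu$ times, by (iii) and $|\RR|=\mu$. So we can enumerate $A_r$ without repetitions as
\[
A_r=\{r[u,i]:(u,i)\in W\times\mu\},\qquad\text{where } x_{r[u,i]}=x_r\conc u.
\]

Define $e:(W\times\mu)^{<\kappa}\to\RR$ by
\[
e(\emptyset):=(\emptyset,\emptyset),\qquad e(\sigma\conc(u,i)):=e(\sigma)[u,i],
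\]
taking unions at limits. By (i), every $e(\sigma)$ is exact, and $x_{e(\sigma)}$ is the concatenation of the words in $\sigma$. The map $e$ preserves order and incompatibility, and both coordinates of $e(\sigma)$ have length at least $|\sigma|$.

To see that its range is dense, fix $r_0=(p,q)\in\RR$ and let $\gamma:=\max(|p|,|q|)$. Recursively choose $\sigma$ of length $\gamma$ and a decreasing sequence $\langle r_\xi:\xi\leq\gamma\rangle$ with $r_\xi\leq e(\sigma\restric\xi)$, using the maximality of $A_{e(\sigma\restric\xi)}$ at step $\xi+1$ and unions at limits. Then $e(\sigma)$ is compatible with $r_0$ and at least as long in both coordinates, so $e(\sigma)\leq r_0$.

Thus $e$ is a dense embedding, and its domain is naturally a dense subset of $W^{<\kappa}\times\mu^{<\kappa}$. Pulling back the generic filter gives a generic pair $(w,h')$ with $N[w][h']=N[f][h]$. For all $\xi<\kappa$ we have $\cat(w\restric\xi)\subseteq x$, and hence $\cat(w)=x$.
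\end{proof}

\begin{lemma}\label{homogeneous}
Let $G$ be $\QQ$-generic over $N$, and let $X\subseteq\kappa^\kappa$ be definable in $N[G]$ with parameters from $N$. There is an $\FF\times\QQ$-generic pair $(f,H)$ over $N$ such that $N[G]=N[f][H]$ and, in $N[G]$, either $[f]\subseteq X$ or $[f]\cap X=\emptyset$.
\end{lemma}

\begin{proof}
Let $\varphi$ define $X$. Since $\QQ$ is weakly homogeneous, some condition of the form $(\sigma,1)\in W^{<\kappa}\times\QQ$ decides $\varphi(\cat(\dot w))$. Passing to the complement of $X$ if necessary, assume that it forces this statement, and put $s:=\cat(\sigma)$. If $w$ is generic, then $\sigma\conc w$ is generic and yields the same model. Therefore
\begin{equation}\label{forced}
\force_{W^{<\kappa}\times\QQ}\ \varphi(s\conc\cat(\dot w)).
\end{equation}

By Fact \ref{standard}(a), write $N[G]=N[f][H]$ with $(f,H)$ generic for $\FF\times\QQ$. Let $x\in[f]\cap N[G]$. Apply in turn Fact \ref{standard}(b) to $x$ over $N[f]$, Lemma \ref{key}, and Fact \ref{standard}(a) over $N[w]$. This gives
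\[
N[G]=N[f][h][H']=N[w][h'][H']=N[w][K],
\]
where $x=\cat(w)$ and $(w,K)$ is $W^{<\kappa}\times\QQ$-generic over $N$. By (\ref{forced}), $s\conc x\in X$. Hence $[s\conc f]\subseteq X$. Since $s\conc f$ is $\FF$-generic and $N[s\conc f]=N[f]$, the pair $(s\conc f,H)$ is as required.
\end{proof}

We now use a word to prune a tree $T$. For $t\in T$ and $\xi<\kappa$, let $n(t,\xi):=\xi$ if $t\conc\xi\in T$, and $n(t,\xi):=\min\successor(t,T)$ otherwise. For $f\in(\kappa\cup\{\blank\})^\kappa$, put
\[
T_f:=\{t\in T: t(\alpha)=n(t\restric\alpha,f(\alpha))\text{ whenever }\alpha<|t|\text{ and }f(\alpha)\neq\blank\}.
\]
This is a tree, and for $t\in T_f$,
\begin{equation}\label{successors}
\successor(t,T_f)=
\begin{cases}
\successor(t,T)&\text{if } f(|t|)=\blank,\\
\{n(t,f(|t|))\}&\text{otherwise.}
\end{cases}
\end{equation}
In particular, for $x\in\kappa^\kappa$ the tree $T_x$ has a single branch, which we call $\rho(x)$. If $x\in[f]$, then $\rho(x)\in[T_f]$. Conversely, each $y\in[T_f]$ equals $\rho(x)$ for the filling $x$ of $f$ that copies $y$ at the blanks. So $[T_f]=\rho''[f]$.

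\begin{corollary}\label{pruning}
Let $G$ be $\QQ$-generic over $N$. In $N[G]$, let $T$ be a tree and let $X\subseteq\kappa^\kappa$ be $\On^\kappa$-definable. There are an intermediate model $M$ with $T\in M$ and an $\FF\times\QQ$-generic pair $(f,H)$ over $M$ such that $N[G]=M[f][H]$ and, in $N[G]$, either $[T_f]\subseteq X$ or $[T_f]\cap X=\emptyset$.
\end{corollary}

\begin{proof}
As $\kappa^{<\kappa}=\kappa$, one element of $\On^\kappa$ codes both $T$ and the parameter defining $X$. By Fact \ref{standard}(b), it lies in a model $M:=N[h]$ of which $N[G]$ is a $\QQ$-extension. Apply Lemma \ref{homogeneous} over $M$ to the set $\{x\in\kappa^\kappa:\rho(x)\in X\}$.
\end{proof}

For Theorem \ref{main}, it remains to see that $T_f$ is a tree of the same kind as $T$. In the next two sections $T$, $M$ and $f$ are as in Corollary \ref{pruning}, and the lemmata are statements in $N[G]$.

\section{Stationary-Silver measurability}\label{silver}

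\begin{lemma}\label{lemma:silver}
If $T\in\statsilver$, then $T_f\in\statsilver$.
\end{lemma}

\begin{proof}
By (\ref{successors}), $\successor(t,T_f)$ depends only on $|t|$, and
\[
\level(T_f)=\{\alpha\in\level(T):f(\alpha)=\blank\}.
\]
To show that this set is stationary, work in $M$, where $\level(T)$ is also stationary. Fix $(p_0,q_0)\in\FF\times\QQ$ and a name $\dot C$ for a club. Build a decreasing sequence $\langle(p_\xi,q_\xi):\xi<\kappa\rangle$, with unions at limits, such that $(p_{\xi+1},q_{\xi+1})$ forces $\dot C$ to meet the interval $[\,|p_\xi|,|p_{\xi+1}|\,)$. The ordinals $|p_\delta|$, for $\delta$ limit, form a club, so one of them belongs to $\level(T)$. For this $\delta$,
\[
(p_\delta\conc\blank,q_\delta)\force|p_\delta|\in\dot C\cap\level(T_{\dot f}).\qedhere
\]
\end{proof}

\section{Full-Miller measurability}\label{miller}

\begin{lemma}\label{lemma:miller}
If $T\in\miller$, then $T_f\in\miller$. If $T\in\fullmiller$, then $T_f\in\fullmiller$.
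\end{lemma}

\begin{proof}
Let $t\in T_f$, and let $p\in\FF$ be any extension of $f\restric|t|$. Extend $t$ to a node $t'\in T$ of length $|p|$ by putting $t'(\alpha):=n(t'\restric\alpha,p(\alpha))$ when $p(\alpha)\neq\blank$, and choosing any successor at the blanks. Pick $u$ such that $t'\conc u$ has $\kappa$ many successors in $T$. Then $p\conc u\conc\blank$ forces that $t'\conc u$ belongs to $T_{\dot f}$ and keeps all its successors. Since $f$ is generic over $M$, the node $t$ has such an extension in $T_f$. This proves the first assertion, and the second follows from it by (\ref{successors}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $X$ and a tree $T$ in $\statsilver$ or in $\fullmiller$, Corollary \ref{pruning} provides $T_f\subseteq T$ with $[T_f]\subseteq X$ or $[T_f]\cap X=\emptyset$. By Lemma \ref{lemma:silver} or Lemma \ref{lemma:miller}, $T_f$ belongs to the same family.
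\end{proof}

\begin{remark}\label{stationary-miller}
Section 5 of \cite{Lag15} leaves open the case of full Miller trees in which every branch splits at a stationary set of levels. This property also passes from $T$ to $T_f$, so the corresponding measurability holds for all $\On^\kappa$-definable sets in $N[G]$.

To see this, fix $\FF\times\QQ$-names in $M$, $\dot x$ for a filling of $\dot f$ and $\dot C$ for a club. Items (i) and (ii) in the proof of Lemma \ref{key} hold equally for $\FF\times\QQ$. So, below any condition, the sequence in the proof of Lemma \ref{lemma:silver} can be built from exact conditions. The union of their values is some $x'\in\kappa^\kappa\cap M$. Choose a limit $\delta$ with $\rho(x')\restric|p_\delta|\in\splitting(T)$. Since $\rho(x)\restric\alpha$ depends only on $x\restric\alpha$, the condition $(p_\delta\conc\blank,q_\delta)$ forces $|p_\delta|\in\dot C$ and $\rho(\dot x)\restric|p_\delta|\in\splitting(T_{\dot f})$.
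\end{remark}

\section{Open questions}\label{questions}

The argument gives positive answers to the first four questions in \cite[Section 6]{Lag15}.
\begin{itemize}
\item[Q.1] Stationary-Silver measurability of all $\On^\kappa$-definable sets can be forced for successor $\kappa$, by Theorem \ref{main}.
\item[Q.2] $\kappa$-Cohen forcing adds a stationary Silver tree of Cohen branches, also for successor $\kappa$. Take $T_f$ with $T=2^{<\kappa}$ and $f$ generic for $\FF$. By Lemma \ref{key}, each filling $x$ of $f$ is a generic concatenation, and so is Cohen over the ground model. So is $\rho(x)$, which arises by applying a fixed surjection $\kappa\to 2$ to each letter.
\item[Q.3, Q.4] Miller and full-Miller measurability of all $\On^\kappa$-definable sets need no inaccessible: use Corollary \ref{pruning} and Lemma \ref{lemma:miller} with $\QQ=\cohen_{\kappa^+}$.
\end{itemize}
Laguzzi's question Q.5 asks for a model that separates Silver measurability from Miller measurability. Our method does not address it, since the same generic word prunes trees of both kinds.

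\end{document}
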